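\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amscd}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\Hv}{H^f_{\mathrm{vert}}}
\newcommand{\wHom}{\widetilde{\operatorname{Hom}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{notation}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

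\title[Inertia groups and deformations of surjective morphisms]
{Inertia groups and deformations of surjective morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kebekus and Peternell factored a surjection $f:X\to Y$ of normal projective
varieties through a largest cover $Z\to Y$ that is \'etale in codimension one.
Their main theorem states that, up to \'etale cover, the deformation space of
$f$ is the product of an Abelian variety and a space of deformations over the
rational quotient of $Y$. We give short proofs, using inertia groups and
evaluation at one point of $X$.

The main theorem needs a correction: the product is twisted in general, and
the original statement fails for the identity of a ruled surface. We prove the
twisted form for every $f$, on the level of schemes. The original statement
follows under the hypothesis on $\Aut^0(Z)$ that its proof takes for granted.
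For smooth $Y$ this hypothesis is also necessary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

This note gives new proofs of the three theorems of Kebekus and Peternell
\cite{KP} on deformations of surjective morphisms. References to \cite{KP} are
to its arXiv version. The setting is the following.

\begin{assumption}
The varieties $X$ and $Y$ are normal, complex projective and of positive
dimension, and $f:X\to Y$ is a surjective morphism.
\end{assumption}

We write $\Hom_f(X,Y)$ for the connected component of the scheme $\Hom(X,Y)$
through $f$, and $\wHom_f(X,Y)$ for the normalization of its reduction. A
\emph{quasi-\'etale cover} is a finite surjective morphism of varieties that is
\'etale in codimension one.

\subsection{The maximally \'etale factorization and its stability}

\begin{defn}
A factorization $X\xrightarrow{\alpha}Z\xrightarrow{\beta}Y$ of $f$ through a
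quasi-\'etale cover $\beta$ is \emph{maximally \'etale} if every other such
factorization $X\xrightarrow{\alpha'}Z'\xrightarrow{\beta'}Y$ admits a morphism
$\gamma:Z\to Z'$ with $\alpha'=\gamma\circ\alpha$ and $\beta=\beta'\circ\gamma$.
\end{defn}

\begin{thm}[{\cite[Thm.~1.4]{KP}}]\label{thm:exist}
The morphism $f$ has a maximally \'etale factorization, with $Z$ normal and
projective.
\end{thm}

From now on $f=\beta\circ\alpha$ denotes this factorization. The next theorem
contains \cite[Thm.~1.7]{KP}, where \'etaleness is obtained only after
normalization.

\begin{thm}\label{thm:stable}
The morphism of schemes
\[
\eta:\Hom_\alpha(X,Z)\to\Hom_f(X,Y),\qquad h\mapsto\beta\circ h,
\]
is finite, \'etale and surjective. For every $h\in\Hom_\alpha(X,Z)$, the pair
$(h,\beta)$ is the maximally \'etale factorization of $\beta\circ h$.
\end{thm}

\subsection{Decomposition of the $\Hom$-scheme}

Let $q_Y:Y\dashrightarrow Q_Y$ and $q_Z:Z\dashrightarrow Q_Z$ be the rational
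quotients, recalled in Section~\ref{sec:mrc}.

\begin{notation}
Put $G:=\Aut^0(Z)$. Let $L\subset G$ be the largest connected linear subgroup
and $T\subset G$ a maximal Abelian subvariety. Set
\begin{align*}
\Hv&:=\{f'\in\Hom_f(X,Y)\mid q_Y\circ f'=q_Y\circ f\},\\
K&:=\{g\in G\mid q_Y\circ\beta\circ g=q_Y\circ\beta\}.
\end{align*}
Then $K$ is a closed subgroup of $G$, and it contains $L$ by
Lemma~\ref{lem:K}.
\end{notation}

The main theorem of Kebekus and Peternell, \cite[Thm.~1.10]{KP}, makes two
assertions.
\begin{enumerate}
\item[(A)] There are a normal variety $\tilde H$ and an \'etale morphism
$T\times\tilde H\to\wHom_f(X,Y)$ that sends $\{e\}\times\tilde H$ into the
preimage of $\Hv$.
\item[(B)] If $Y$ is smooth or $\beta$ is an isomorphism, the image of
$\{e\}\times\tilde H$ is the whole preimage.
\end{enumerate}
As in \cite{KP}, the variety $\tilde H$ may have several connected components.

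\emph{In this generality the theorem is false}; see Example~\ref{ex}. Its proof
asserts in \cite[Sect.~6.5]{KP} that $G=T\cdot L$, and this can fail. The
following form of the decomposition holds without any hypothesis.

\begin{thm}\label{thm:main}
There is a connected, closed, $L$-stable subscheme $F\subset\Hom_\alpha(X,Z)$
through $\alpha$ with the following properties.
\begin{enumerate}
\item Every $h\in F$ satisfies $q_Z\circ h=q_Z\circ\alpha$.
\item The homogeneous bundle $G\times^LF$ over the Abelian variety $G/L$ exists
as a scheme, and
\[
\mu:G\times^LF\to\Hom_f(X,Y),\qquad[g,h]\mapsto\beta\circ g\circ h,
\]
is finite, \'etale and surjective.
\item The point $\mu([g,h])$ lies in $\Hv$ if and only if $g\in K$. If $Y$ is
smooth or $\beta$ is an isomorphism, then $K/L$ is finite.
\end{enumerate}
\end{thm}

Here $G\times^LF$ is the quotient of $G\times F$ by the action
$l\cdot(g,h)=(gl^{-1},l\circ h)$. Untwisting it gives the original statement.

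\begin{thm}\label{thm:product}
Suppose that $G=T\cdot K$, as is the case if $G=T\cdot L$. Then
\textup{(A)} and \textup{(B)} hold, and the \'etale morphism can be taken finite
and surjective.

Conversely, if $Y$ is smooth or $\beta$ is an isomorphism, then \textup{(A)} and
\textup{(B)} imply $G=T\cdot L$.
\end{thm}

\subsection{Method and earlier work}

The proof has three steps. First, morphisms lift through a quasi-\'etale cover
in families, because $X$ is normal. Second, an infinitesimal deformation of
$\alpha$ is a multivalued vector field on $Z$. Two branches exchanged by an
inertia group agree along a divisor, and this forces their difference to be
tangent to the fibers of $q_Z$. Third, the Nishi--Matsumura theorem maps $Z$
equivariantly to an Abelian variety. Evaluation at a point of $X$ then does the
same for $\Hom_\alpha(X,Z)$, and $F$ is a component of a fiber.

The one deep input is Fact~\ref{fact:KST}, the refinement of Miyaoka's theorem
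that \cite{KP} also quotes. We do not need the semipositivity theorem for the
dual of $f_*\sO_X$, the Harder--Narasimhan filtration of $f_*\sO_X$, or universal
covers of resolutions of the $\Hom$-scheme. We also avoid the Chow varieties
that \cite[Sect.~7]{KP} uses to deal with the indeterminacy of $q_Z$. No result
of \cite{KP} is assumed.

Splitting off the trace of an infinitesimal deformation and applying a
Miyaoka-type theorem to the remainder is the strategy of Hwang, Kebekus and
Peternell \cite{HKP}, who treated non-uniruled targets, and of \cite{KP}.
Comparing branches that meet at a ramification point is an idea of Hwang
\cite{Hwa}, who used the Bochner formula on Ricci-flat targets. The passage from
an equivariant morphism to a homogeneous bundle is standard; we follow
\cite{Bri10}. The surface in Example~\ref{ex} was studied by Maruyama
\cite{Mar}, and Brion \cite{Bri13} used it to show that $G=T\cdot L$ can fail.

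\section{Known facts}

\subsection{Finite morphisms}

The first fact holds because local rings of normal varieties are integrally
closed. For the second, see \cite[Ch.~I, \S7]{Ser}.

\begin{fact}\label{fact:extend}
Let $\gamma:V'\to V$ be finite and let $S$ be a normal variety. A rational map
$a:S\dashrightarrow V'$ is a morphism as soon as $\gamma\circ a$ is.
\end{fact}

\begin{fact}\label{fact:inertia}
Let $W\to V$ be a finite Galois cover of normal varieties. For a prime divisor
$D\subset W$, let the inertia group $I_D$ consist of the covering
transformations that fix $D$ pointwise. The normalization of $V$ in an
intermediate field $E$ is a quasi-\'etale cover of $V$ if and only if $E$ is
fixed pointwise by every $I_D$.
\end{fact}

\subsection{Spaces of morphisms}

Let $u:X\to V$ be a surjection onto a normal projective variety. The scheme
$\Hom_u(X,V)$ is quasi-projective, and its tangent space at $h$ is
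\[
\Hom(h^*\Omega^1_V,\sO_X)=\Der_\C(\sO_V,h_*\sO_X),
\]
see \cite[I.1.10, I.2.16]{Kol}. A tangent vector $\sigma$ extends to a
derivation $\C(V)\to\C(X)$, and $\sigma(\varphi)$ is the derivative of
$h^*\varphi$ in the direction $\sigma$. Similarly,
$\Lie\Aut^0(V)=\Der_\C(\sO_V,\sO_V)$.

\begin{lem}\label{lem:stein}
Let $X\xrightarrow{s}X'\xrightarrow{u'}V$ be the Stein factorization of $u$. All
members of $\Hom_{u'}(X',V)$ are finite and surjective, and composition with $s$
is an isomorphism $\Hom_{u'}(X',V)\to\Hom_u(X,V)$.
\end{lem}

\begin{proof}
The degree of a curve against the pull-back of an ample bundle is constant in
connected families of morphisms. So the members of $\Hom_{u'}(X',V)$ contract no
curve, which gives the first claim, and the members of $S:=\Hom_u(X,V)$ contract
every fiber of $s$. The universal morphism $S\times X\to V$ is thus constant on
the fibers of the proper map $\id_S\times s$. Since
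$(\id_S\times s)_*\sO_{S\times X}=\sO_{S\times X'}$, it factors uniquely through
$S\times X'$. This defines the inverse.
\end{proof}

The morphisms $f$ and $\alpha$ have the same $s$. In the proofs of
Theorems~\ref{thm:stable}--\ref{thm:product} we may therefore replace $X$ by
$X'$. \emph{From Section~\ref{sec:stable} on, $f$ is finite}, and so are all
deformations of $f$ and $\alpha$.

\subsection{The rational quotient}\label{sec:mrc}

The \emph{rational quotient} $q_V:V\dashrightarrow Q_V$ of a normal projective
variety is the maximal rationally connected fibration of a resolution. Only the
subfield $\C(Q_V)\subset\C(V)$ will matter. The following properties are in
\cite[IV.5]{Kol} and \cite[Cor.~4.18]{Deb}.

\begin{fact}\label{fact:mrc}\leavevmode
\begin{enumerate}
\item The map $q_V$ contracts every rationally connected subvariety through a
very general point of $V$.
\item If $u:V\dashrightarrow V'$ is dominant, then
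$u^*\C(Q_{V'})\subset\C(Q_V)$.
\item If $V$ is smooth, a general fiber of $q_V$ is a rationally connected
projective manifold, and hence is simply connected.
\end{enumerate}
\end{fact}

By (2), the group $G$ preserves $\C(Q_Z)$, and $\beta^*$ identifies $\C(Q_Y)$
with a subfield of $\C(Q_Z)$. The group $K$ is the pointwise stabilizer of that
subfield.

\subsection{General curves}

A \emph{general complete intersection curve} is cut out by general members of
sufficiently high multiples of an ample linear system. It avoids any given
closed subset of codimension two.

\begin{fact}[{\cite[Cor.~5]{KST}}]\label{fact:KST}
Let $V$ be a normal projective variety and $C\subset V$ a general complete
intersection curve. Every ample locally free subsheaf of $T_V|_C$ lies in the
kernel of $dq_V$ at the general point of $C$.
\end{fact}

We test ampleness by Hartshorne's criterion \cite[Thm.~6.4.15]{Laz}: a vector
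bundle on a smooth complex projective curve is ample if all its nonzero quotient
bundles have positive degree.

\subsection{Automorphism groups}

By Chevalley's theorem, $L$ is normal in $G$ and $B:=G/L$ is an Abelian variety.
The group $T\cap L$ is affine and complete, hence finite. The next fact is the
Nishi--Matsumura theorem, extended to normal varieties by Brion.

\begin{fact}[{\cite[Thm.~2]{Bri10}}]\label{fact:NM}
There are an isogeny $B\to A$ and a $G$-equivariant morphism $\psi:Z\to A$,
where $G$ acts on $A$ by translations through $G\to B\to A$.
\end{fact}

The morphism $\psi$ is surjective and $A$ contains no rational curve. Hence
Fact~\ref{fact:mrc}(2) gives
\begin{equation}\label{eq:psi}
\psi^*\C(A)\subset\C(Q_Z).
\end{equation}

\section{Existence of the factorization, proof of Theorem~\ref{thm:exist}}

Let $X\to X'\to Y$ be the Stein factorization, so that $\C(X')$ is the algebraic
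closure of $\C(Y)$ in $\C(X)$. Let $W$ be the normalization of $Y$ in a Galois
closure of $\C(X')/\C(Y)$, and put
\[
E:=\{\varphi\in\C(X')\mid\varphi\text{ is fixed by $I_D$ for every prime
divisor }D\subset W\}.
\]
Let $\beta:Z\to Y$ be the normalization of $Y$ in $E$. It is quasi-\'etale by
Fact~\ref{fact:inertia}. The inclusion $E\subset\C(X)$ defines $\alpha:X\to Z$
by Fact~\ref{fact:extend}.

If $f$ also factors through a quasi-\'etale cover $Z'\to Y$, then
$\C(Z')\subset\C(X')$. Fact~\ref{fact:inertia} shows that $\C(Z')\subset E$, and
Fact~\ref{fact:extend} turns this inclusion into the required morphism
$Z\to Z'$. \qed

\section{Stability under deformations, proof of Theorem~\ref{thm:stable}}
\label{sec:stable}

\begin{prop}\label{prop:lift}
Let $\gamma:V'\to V$ be a quasi-\'etale cover of normal projective varieties and
let $a:X\to V'$ be finite and surjective. Then composition with $\gamma$,
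\[
\Hom_a(X,V')\to\Hom_{\gamma\circ a}(X,V),
\]
is finite, \'etale and surjective.
\end{prop}

\begin{proof}
\emph{\'Etaleness.} Let $R\to R'$ be a surjection of local Artin $\C$-algebras,
and write $X_R=X\times\Spec R$. Let $u:X_R\to V$ and $a':X_{R'}\to V'$ be points
of the two $\Hom$-schemes with $\gamma\circ a'=u|_{X_{R'}}$. We must show that
$a'$ extends uniquely to a lift of $u$.

The closed fiber $a_0:X\to V'$ of $a'$ is finite and surjective. So the preimage
$U\subset X$ of the \'etale locus of $\gamma$ has a complement of codimension at
least two. Over $U$ the required lift exists and is unique. Since $X$ is normal
and $\sO_{X_R}=\sO_X\otimes_\C R$, we have $j_*\sO_{U_R}=\sO_{X_R}$ for the
inclusion $j:U\to X$. The lift over $U$ therefore gives a homomorphism
\[
\sO_{V'}\to a_{0*}j_*\sO_{U_R}=a_{0*}\sO_{X_R}.
\]
Together with the continuous map $a_0$, this defines the unique lift on $X_R$.

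\emph{Properness.} Let $S$ be a smooth curve and $S\times X\to V$ a family that
lifts to $V'$ over a dense open subset of $S$. As $S\times X$ is normal,
Fact~\ref{fact:extend} extends the lift over all of $S$. This is the valuative
criterion.

A proper \'etale morphism is finite, and its image is open and closed. The
target is connected, so the morphism is surjective.
\end{proof}

Taking $\gamma=\beta$ gives the first assertion of Theorem~\ref{thm:stable}. For
the second, we claim:
\begin{equation}\label{eq:nofactor}
\text{No $h\in\Hom_\alpha(X,Z)$ factors through a quasi-\'etale cover of $Z$ of
degree $>1$.}
\end{equation}
Suppose that $h$ factors through a quasi-\'etale cover $\gamma:Z'\to Z$, which we
may take normal. By Proposition~\ref{prop:lift}, so does its deformation
$\alpha$. Then $f$ factors through the quasi-\'etale cover $\beta\circ\gamma$,
and the maximality of $\beta$ forces $\deg\gamma=1$. This proves
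\eqref{eq:nofactor}.

The cover in the maximally \'etale factorization of $\beta\circ h$ is a
quasi-\'etale cover of $Z$ through which $h$ factors. By \eqref{eq:nofactor}, it
is $Z$ itself. \qed

\section{Infinitesimal decomposition}

Call a derivation of $\C(Z)$, with values in an extension field, \emph{vertical}
if it vanishes on $\C(Q_Z)$.

\subsection{Derivations that vanish along a divisor}

\begin{lem}\label{lem:vanish}
Let $\pi:W\to Z$ be a finite Galois cover with $W$ normal, and let $D\subset W$
be a prime divisor. Every $\C$-derivation $\delta:\sO_Z\to\pi_*\sO_W(-D)$ is
vertical.
\end{lem}

\begin{proof}
Suppose that $\delta(\varphi)\neq0$ for some $\varphi\in\C(Q_Z)$. Take a general
complete intersection curve $C\subset Z$. By Bertini's theorem, $C$ and
$C':=\pi^{-1}(C)$ are smooth irreducible curves in the smooth loci of $Z$ and
$W$. The cover $C'\to C$ is Galois with the same group $\Gamma$ as $\pi$, and
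$\delta(\varphi)$ restricts to a nonzero rational function on $C'$. As $C'$ is a
complete intersection of ample divisors, the line bundle
$\Lambda:=\sO_W(D)|_{C'}$ has positive degree.

The derivation $\delta$ gives a nonzero map $\Lambda\to\pi^*(T_Z|_C)$. The
$\Gamma$-conjugates of its image span a $\Gamma$-stable subspace of the generic
fiber. By Galois descent, this subspace is the generic fiber of $\pi^*\sE$ for a
subbundle $\sE\subset T_Z|_C$.

Let $\sE'$ be a quotient bundle of $\sE$ of rank $r>0$. Some $r$ conjugates of
$\Lambda$ generate $\pi^*\sE'$ generically. Taking determinants gives
$\deg\pi^*\sE'\geq r\deg\Lambda>0$. Thus $\sE$ is ample, and
Fact~\ref{fact:KST} shows that $d\varphi$ annihilates $\sE$ at the general point
of $C$. Hence $\delta(\varphi)$ vanishes on $C'$, a contradiction.
\end{proof}

\subsection{The trace of an infinitesimal deformation}

\begin{prop}\label{prop:trace}
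Let $\sigma:\sO_Z\to h_*\sO_X$ be a tangent vector to $\Hom_\alpha(X,Z)$ at a
point $h$. There is a vector field $v\in\Lie G$ such that $\sigma-h^*\circ v$ is
vertical.
\end{prop}

\begin{proof}
Regard $\C(Z)$ as a subfield of $\C(X)$ via $h^*$. Since $Z$ is normal, the field
trace gives an $\sO_Z$-linear map $\Tr:h_*\sO_X\to\sO_Z$. So
\[
v:=\tfrac1{\deg h}\,\Tr\circ\,\sigma
\]
is a derivation of $\sO_Z$, that is, an element of $\Lie G$.

Let $\pi:W\to Z$ be the Galois closure of $h$, and view $\sigma$ as a derivation
into $\pi_*\sO_W$. Let $D\subset W$ be a prime divisor and $\gamma\in I_D$.
Because $\gamma$ fixes $D$ pointwise, the derivation
$\gamma^*\circ\sigma-\sigma$ takes values in $\pi_*\sO_W(-D)$. By
Lemma~\ref{lem:vanish} it is vertical.

For $\varphi\in\C(Q_Z)$, the function $\sigma(\varphi)\in\C(X)$ is therefore
fixed by every inertia group. By Fact~\ref{fact:inertia} and
\eqref{eq:nofactor}, it lies in $\C(Z)$. So it equals its normalized trace
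$v(\varphi)$.
\end{proof}

\section{Decomposition of the Hom-scheme, proofs of
Theorems~\ref{thm:main} and~\ref{thm:product}}

\subsection{Two lemmas on group actions}

\begin{lem}\label{lem:K}
The group $L$ fixes $\C(Q_Z)$ pointwise, so $L\subset K$. If $Y$ is smooth or
$\beta$ is an isomorphism, then $K/L$ is finite.
\end{lem}

\begin{proof}
A connected linear group is a rational variety. Its orbit closures are thus
rationally connected, and the first claim follows from Fact~\ref{fact:mrc}(1).

In both cases of the second claim, $\C(Q_Z)$ is finite over $\C(Q_Y)$. This is
clear if $\beta$ is an isomorphism. If $Y$ is smooth, then $\beta$ is \'etale by
purity of the branch locus. By Fact~\ref{fact:mrc}(3), the preimage of a general
fiber of $q_Y$ is a disjoint union of copies of that fiber. Hence
$\dim Q_Z\leq\dim Q_Y$ by Fact~\ref{fact:mrc}(1), and the extension is finite.

A subgroup of finite index in $K$ therefore fixes $\C(Q_Z)$ pointwise. By
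\eqref{eq:psi}, this subgroup lies in the kernel of $G\to A$, and $L$ has finite
index in that kernel.
\end{proof}

\begin{lem}\label{lem:square}
Let $N$ and $S$ be closed subgroups of $G$. Let $P\to G/N$ be an equivariant
morphism of $G$-schemes, with scheme-theoretic fiber $H$ over the base point.
Then the following square is cartesian.
\[
\begin{CD}
S\times H @>{(s,y)\mapsto s\cdot y}>> P\\
@VVV @VVV\\
S @>>> G/N
\end{CD}
\]
\end{lem}

\begin{proof}
The map $S\times H\to S\times_{G/N}P$ has the inverse
$(s,y)\mapsto(s,s^{-1}\cdot y)$.
\end{proof}

\subsection{Construction of $F$, proof of Theorem~\ref{thm:main}(2)}

Write $M:=\Hom_\alpha(X,Z)$, on which $G$ acts by composition. Fix a point
$x_0\in X$ and translate $\psi$ so that $\psi(\alpha(x_0))=0$. Evaluation at
$x_0$ gives a $G$-equivariant morphism
\[
\lambda:M\to A,\qquad h\mapsto\psi(h(x_0)).
\]
Let $P$ be the connected component of $B\times_AM$ through $(0,\alpha)$. The
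connected group $G$ acts diagonally on $P$, and the projection $p:P\to B$ is
equivariant. Since $B\to A$ is an isogeny and $M$ is connected, $P\to M$ is
finite, \'etale and surjective.

Put $F:=p^{-1}(0)$. The projection to $M$ identifies $F$ with an open and
closed, $L$-stable subscheme of $\lambda^{-1}(0)$ that contains $\alpha$. By
Lemma~\ref{lem:square} with $S=G$ and $N=L$, the map $G\times F\to P$ is a
principal $L$-bundle. In other words, $P=G\times^LF$. As $L$ and $P$ are
connected, so is $F$.

The morphism $\mu$ is the composite of $P\to M$ with $\eta$. It is finite,
\'etale and surjective by Theorem~\ref{thm:stable}. \qed

\subsection{Verticality, proof of Theorem~\ref{thm:main}(1) and (3)}
\label{sec:vert}

We first show that every tangent vector $\sigma$ to $F$, at any point $h$, is
vertical. Let $v\in\Lie G$ be as in Proposition~\ref{prop:trace}. By
\eqref{eq:psi}, the derivations $\sigma$ and $h^*\circ v$ agree on
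$\psi^*\C(A)$. They thus induce the same infinitesimal deformation of
$\psi\circ h:X\to A$. Since $\psi$ is equivariant, this deformation is
translation by the image $\bar v\in\Lie A$ of $v$. Evaluating at $x_0$ gives
\[
\bar v=d\lambda(\sigma)=0.
\]
Hence $v\in\Lie L$. By Lemma~\ref{lem:K}, $v$ is vertical, and so is $\sigma$.

Now let $(h_s)_{s\in S}$ be a family in $F$ over a smooth connected curve, and
let $\varphi\in\C(Q_Z)$. The rational function $(s,x)\mapsto\varphi(h_s(x))$ is
defined at the generic point of every $\{s\}\times X$, and its derivative in the
direction of $S$ vanishes there. So $h_s^*\varphi$ does not depend on $s$. Every
point of the connected quasi-projective scheme $F$ is joined to $\alpha$ by a
chain of curves. Therefore $h^*=\alpha^*$ on $\C(Q_Z)$ for all $h\in F$, which
is (1).

For (3), let $g\in G$, $h\in F$ and $\varphi\in\C(Q_Y)\subset\C(Q_Z)$. Then
$g^*\varphi\in\C(Q_Z)$, so (1) gives $h^*g^*\varphi=\alpha^*g^*\varphi$. This
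equals $\alpha^*\varphi$ if and only if $g^*\varphi=\varphi$. Thus
$\beta\circ g\circ h\in\Hv$ if and only if $g\in K$. The finiteness of $K/L$ is
Lemma~\ref{lem:K}. \qed

\begin{rem}
If $Y$ is not uniruled, then $\C(Q_Z)=\C(Z)$. So $L$ is trivial, and $F$ is a
reduced point because it has no nonzero tangent vectors. Hence $G$ is an Abelian
variety and $G\to\Hom_f(X,Y)$ is a finite \'etale cover of schemes, as in
\cite[Thm.~1.2]{HKP}.
\end{rem}

\subsection{Untwisting, proof of Theorem~\ref{thm:product}}

Let $\tilde P$ be the normalization of $P_{\mathrm{red}}$. The action of $G$
lifts to $\tilde P$, and the induced map $\tilde p:\tilde P\to B$ is
equivariant. Reduction and normalization commute with \'etale base change, so
$\mu$ induces a finite \'etale surjection $\tilde\mu:\tilde P\to\wHom_f(X,Y)$.
Let $R\subset\wHom_f(X,Y)$ be the preimage of $\Hv$, and put
$\bar K:=K/L\subset B$. Theorem~\ref{thm:main}(3) says that, as sets,
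\begin{equation}\label{eq:R}
\tilde\mu^{-1}(R)=\tilde p^{-1}(\bar K).
\end{equation}

Assume that $G=T\cdot K$, and let $\bar T\subset B$ be the image of $T$. Choose
a closed subgroup $B'\subset\bar K$ such that $T\to B/B'$ is an isogeny. If
$\bar K$ is finite, take $B'=\bar K$. Otherwise, use Poincar\'e's reducibility
theorem to take for $B'$ a complement, up to isogeny, of
$(\bar T\cap\bar K^0)^0$ in $\bar K^0$.

Let $\tilde H$ be the scheme-theoretic fiber of $\tilde P\to B/B'$ over the
origin. By Lemma~\ref{lem:square} with $S=T$, the action map
$T\times\tilde H\to\tilde P$ is a base change of the isogeny $T\to B/B'$. It is
therefore finite, \'etale and surjective. In particular $T\times\tilde H$ is
normal, and so is $\tilde H$. Composing with $\tilde\mu$ gives a finite \'etale
surjection
\[
T\times\tilde H\to\wHom_f(X,Y).
\]
By \eqref{eq:R}, it maps $\{e\}\times\tilde H$ into $R$, and onto $R$ if
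$B'=\bar K$. The latter holds if $Y$ is smooth or $\beta$ is an isomorphism.
This proves (A) and (B).

For the converse, suppose that $Y$ is smooth or $\beta$ is an isomorphism, so
that $\bar K$ is finite. An equivariant morphism to a homogeneous space is flat.
Hence \eqref{eq:R} shows that the nonempty set $R$ has pure codimension $\dim B$.
If (A) and (B) hold, then $\tilde H$ is nonempty, and the image of
$\{e\}\times\tilde H$ has codimension $\dim T$ and lies in $R$. So
$\dim T\geq\dim B$. As $T\cap L$ is finite, $T$ surjects onto $B$, that is,
$G=T\cdot L$. \qed

\subsection{A counterexample to the unrestricted statement}

\begin{example}\label{ex}
Let $E$ be an elliptic curve and $\mathcal N\in\operatorname{Pic}^0(E)$ a line
bundle of infinite order. Take $X=Y=\mathbb P(\sO_E\oplus\mathcal N)$ and
$f=\id$. Then $Z=Y$ is smooth and $q_Y$ is the ruling. By \cite[Thm.~3]{Mar},
see also \cite[2.3.2]{Bri13}, the action on the base gives an extension
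\[
1\to\mathbb G_m\to G\to E\to0
\]
whose class in $\operatorname{Pic}^0(E)$ is $\mathcal N$.

If $T$ were nontrivial, $T\to E$ would be an isogeny that splits this extension.
The pull-back of $\mathcal N$ to $T$ would be trivial, and taking norms would
show that $\mathcal N$ has finite order. So $T=\{e\}$.

Deformations of the identity are finite of degree one, hence automorphisms. Thus
$\Hom_f(X,Y)$ is the smooth surface $G$, and $\Hv$ is the curve $\mathbb G_m$.
Assertions (A) and (B) would give an \'etale morphism $\tilde H\to G$ with image
this curve. That is impossible, because \'etale morphisms are open.
Theorem~\ref{thm:main} holds here with $F=L=\mathbb G_m$.
\end{example}

\begin{thebibliography}{Bri13}

\bibitem[Bri10]{Bri10}
M.~Brion, \emph{Some basic results on actions of nonaffine algebraic groups},
Symmetry and spaces, Progr. Math. 278, Birkh\"auser, 2010, 1--20;
arXiv:math/0702518.

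\bibitem[Bri13]{Bri13}
M.~Brion, \emph{On connected automorphism groups of algebraic varieties},
J. Ramanujan Math. Soc. 28A (2013), 41--54; arXiv:1208.2430.

\bibitem[Deb]{Deb}
O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext,
Springer, 2001.

\bibitem[HKP]{HKP}
J.-M.~Hwang, S.~Kebekus and T.~Peternell, \emph{Holomorphic maps onto varieties
of non-negative Kodaira dimension}, J. Algebraic Geom. 15 (2006), 551--561.

\bibitem[Hwa]{Hwa}
J.-M.~Hwang, \emph{Rigidity of surjective holomorphic maps to Calabi--Yau
manifolds}, arXiv:math/0407309.

\bibitem[Kol]{Kol}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math.
Grenzgeb. (3) 32, Springer, 1996.

\bibitem[KP]{KP}
S.~Kebekus and T.~Peternell, \emph{A refinement of Stein factorization and
deformations of surjective morphisms}, arXiv:math/0508285; Asian J. Math. 12
(2008), 365--390.

\bibitem[KST]{KST}
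S.~Kebekus, L.~Sol\'a Conde and M.~Toma, \emph{Rationally connected foliations
after Bogomolov and McQuillan}, J. Algebraic Geom. 16 (2007), 65--81;
arXiv:math/0505222.

\bibitem[Laz]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Ergeb. Math.
Grenzgeb. (3) 49, Springer, 2004.

\bibitem[Mar]{Mar}
M.~Maruyama, \emph{On automorphism groups of ruled surfaces}, J. Math. Kyoto
Univ. 11 (1971), 89--112.

\bibitem[Ser]{Ser}
J.-P.~Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\end{thebibliography}

\end{document}
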